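\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mr}{Main result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\begin{document}

\title[Squares in arithmetic progression via traces]
{Squares in arithmetic progression over number fields, without Faltings' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xarles proved that a non-constant arithmetic progression of squares in a
number field has length bounded in terms of the degree, and that over
quadratic fields the greatest length is five. We give short proofs of both
statements. The general bound comes from traces on one elliptic curve of
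rank zero and from van der Waerden's theorem, and it is effective.
\end{abstract}

\maketitle

How long can a non-constant arithmetic progression of squares be in a number
field of degree $d$? Xarles \cite{X} showed that its length is bounded in
terms of $d$ alone. The purpose of this note is to deduce his theorem, by
classical means, from the arithmetic of the case $d=1$.

Over $\bQ$ the greatest length is three, as Fermat claimed and Euler proved.
It is five over quadratic fields \cite{X}, and four over cubic fields, by
Bremner and Siksek \cite{BS}. Gonz\'alez-Jim\'enez and Tho \cite{GJT} and
Gonz\'alez-Jim\'enez \cite{GJ} have treated quadratic extensions of certain
other fields. The papers \cite{BS} and \cite{GJ} also give new,
computer-assisted descriptions of the five-term progressions over quadratic
fields.

For arbitrary $d$, the only earlier proof we know is that of \cite{X}, which
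is placed in a general setting in \cite{X2}. It bounds from below the
gonality of the curves parametrizing the progressions. It then applies
Frey's criterion \cite{Fr}, which rests on Faltings' theorem on subvarieties
of abelian varieties, and finally the Mordell conjecture over each of the
finitely many remaining fields. It gives no value for the bound.

Let $W(c)$ be the least integer such that every colouring of $W(c)$
consecutive integers with $c$ colours contains a monochromatic progression
$i,i+s,i+2s,i+3s$ with $s\ge1$. This number exists by the elementary theorem
of van der Waerden \cite{vdW}. We prove Xarles's theorem in the following
explicit form.

\begin{mr}
For every $d\ge1$ there is a least integer $S(d)$ such that, in every number
field of degree $d$, every arithmetic progression of $S(d)$ squares is
constant. It satisfies
$$S(d)\le d\,2^{d+2}\,W(d+1)^2.$$
Moreover $S(2)=6$.
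\end{mr}

Here is the idea. Write the terms as $r(t+i)$. Any four consecutive terms
give a point on the curve $y^2=x(x+1)(x+2)(x+3)$, and the trace of this point
is one of the eight rational points of the curve. If the point is defined over
$\bQ(t)$, we regard its trace as an algebraic function of the
\emph{position} $i$. This function is non-constant, and its degree depends
only on the degree of $t$. So it takes each of the eight values a bounded
number of times. Van der Waerden's theorem is needed only to pass from the
given field to $\bQ(t)$.

Several ingredients come from earlier work. Taking traces on an abelian
variety of rank zero is a familiar way to study points of low degree, as in
\cite{Ka} and \cite{BS}. Xarles does so for $d=2$, and in the last section of
\cite{X} he considers, without reaching a result, combining elliptic curves
of rank zero with formal immersions for larger $d$. Colouring by square
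classes, so as to combine van der Waerden's theorem with Fermat's, is the
device of Granville's proof that there are infinitely many primes \cite{Gr},
which follows Alpoge \cite{Al}. The step that we have not found elsewhere is
Proposition~\ref{count}.

Section 1 recalls the rational points of two elliptic curves, and Section 2
computes the degree of the trace. Sections 3 and 4 prove the two parts of the
main result. Section 5 comments on higher powers.

\section{Translation to elliptic curves}

Let $a_i=a+ir$ be an arithmetic progression in a number field $K$, with
$r\ne0$. Throughout we put $t=a/r$, so that $a_i=r(t+i)$. If the terms are
squares in $K$, then so is any quotient of two non-zero numbers $t+i$, and so
is any product of four of the numbers $t+i$.

For $m\in\{2,4\}$ let
$$f_m(x)=x(x+1)(x+m)(x+m+1),$$
and let $E_m$ be the smooth projective model of $y^2=f_m(x)$. It is an
elliptic curve over $\bQ$, with origin $(0,0)$. We write $f=f_2$ and $E=E_2$.
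The curve $E_4$ is used only in Section 4.

The next lemma is well known: the two curves are 24a1 and 15a3 in Cremona's
tables (compare \cite[\S3]{GX}). We include the descent, which can be checked
by hand.

\begin{lem}\label{eight}
For $m\in\{2,4\}$ the curve $E_m$ has exactly eight rational points: two at
infinity, four with $y=0$, and two with $x=-(m+1)/2$.
\end{lem}

\begin{proof}
These points are rational, since $f_m$ is monic and
$f_m(-(m+1)/2)=((m^2-1)/4)^2$. The substitution $u=m(x+m+1)/x$,
$v=m(m+1)y/x^2$ gives the model
$$v^2=u(u+1)(u+m^2).$$
By $2$-descent \cite[X.1.4]{Si}, the map $(u,v)\mapsto(u,u+1)$ embeds the
group $E_m(\bQ)/2E_m(\bQ)$ in $(\bQ^*/\bQ^{*2})^2$. Here the origin and the
point with $u=0$ go to $(1,1)$, and the point with $u=-1$ goes to
$(-1,1-m^2)$. Taking valuations in the equation shows that each element of
the image is represented by squarefree integers $(\alpha,\beta)$ with
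$\alpha\mid m$ and $\beta\mid m^2-1$. If $\alpha=1$, then $\beta$ is a sum of
two rational squares, so it is positive and prime to $3$.

For $m=2$, then, $\alpha$ takes at most four values, and $\alpha=1$ forces
$\beta=1$. For $m=4$, $\alpha=1$ forces $\beta\in\{1,5\}$, and only
$\alpha=\pm1$ can occur. Indeed, if $u$ had odd $2$-adic valuation, then
$(v/u)^2=u+17+16/u$ would either have odd valuation or be congruent to $3$
modulo $4$. In both cases the image has order at most $4$. As the $2$-torsion
is rational, Mordell's theorem shows that $E_m(\bQ)$ is finite. It therefore
injects into $E_m(\bF_7)$, since $7$ is an odd prime of good reduction, and a
direct count gives $\#E_m(\bF_7)=8$.
\end{proof}

\begin{cor}[Fermat, Euler]\label{fermat}
An arithmetic progression of four rational squares is constant.
\end{cor}

\begin{proof}
Otherwise $f(t)$ is a rational square, so $t\in\{0,-1,-2,-3,-\frac32\}$. In
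each case two of the numbers $t,\dots,t+3$ have quotient $2$ or $3$, which is
not a square.
\end{proof}

\section{The degree of the trace}

\begin{prop}\label{count}
Let $t$ be an algebraic number of degree $e$. There are at most $e\,2^{e+2}$
rational numbers $z$ for which $f(t+z)$ is a square in $\bQ(t)$.
\end{prop}

\begin{proof}
Let $\sigma_1,\dots,\sigma_e$ be the embeddings of $\bQ(t)$ in $\bC$, and put
$t_j=\sigma_j(t)$. No two of the $t_j$ differ by a rational number $c\ne0$,
for their minimal polynomial $q$ would then satisfy $q(x+c)=q(x)$. So the
polynomials $f(t_j+z)\in\bC[z]$ are squarefree and pairwise coprime. Hence
the equations
$$y_j^2=f(t_j+z),\qquad j=1,\dots,e,$$
define a smooth irreducible complex curve, of degree $2^e$ over the $z$-line.
Let $X$ be its smooth completion, and consider the morphisms
$$\pi_j=(t_j+z,\,y_j)\colon X\to E,\qquad
\pi=\pi_1+\dots+\pi_e\colon X\to E,$$
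the sum being taken in the group $E$. Since $z$ has degree $2^e$ on $X$ and
$x$ has degree $2$ on $E$, each $\pi_j$ has degree $2^{e-1}$.

The differential $\omega=dx/y$ on $E$ is invariant, so
$\pi^*\omega=\sum_j\omega_j$, where $\omega_j=\pi_j^*\omega=dz/y_j$. The
automorphism $y_j\mapsto-y_j$ of $X$ negates $\omega_j$ and fixes $\omega_k$
for $k\ne j$. Thus $\int_X\omega_j\wedge\overline{\omega_k}=0$ for $k\ne j$,
and
$$\int_X\pi^*(\omega\wedge\overline\omega)
=\sum_{j=1}^e\int_X\pi_j^*(\omega\wedge\overline\omega)
=e\,2^{e-1}\int_E\omega\wedge\overline\omega.$$
So $\pi$ is non-constant, of degree $e\,2^{e-1}$.

Now suppose that $z_0\in\bQ$ and $f(t+z_0)=\eta^2$ with $\eta\in\bQ(t)$. Then
$P=(t+z_0,\eta)$ is a point of $E$ over $\bQ(t)$, and $\pi$ sends the point
$(z_0,\sigma_1(\eta),\dots,\sigma_e(\eta))$ of $X$ to $\sum_j\sigma_j(P)$.
This sum is Galois invariant, so it lies in $E(\bQ)$. Distinct $z_0$ thus
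give distinct points of $\pi^{-1}(E(\bQ))$, and by Lemma~\ref{eight} this set
has at most $8\cdot e\,2^{e-1}$ elements.
\end{proof}

\section{Proof of the main result: the general bound}

Put $N=d\,2^{d+2}$ and $w=W(d+1)$. Suppose that $[K:\bQ]=d$, that $r\ne0$,
and that $a_i$ is a square in $K$ for $0\le i<Nw^2$. Let $F=\bQ(t)$.

Colour each index $i$ by the class of $t+i$ in $F^*/F^{*2}$, using an extra
colour if $t+i=0$. The classes that occur lie in one coset of
$(F^*\cap K^{*2})/F^{*2}$. This group has order at most $d$, because the
square roots of $n$ independent classes generate an extension of $F$ of
degree $2^n$ inside $K$. So there are at most $d+1$ colours.

Cut the indices into $Nw$ blocks of $w$ consecutive integers. In each block
choose a monochromatic progression $i,i+s,i+2s,i+3s$. Since $1\le s<w$, some
value of $s$ is chosen in more than $N$ blocks. For this $s$ there are more
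than $N$ integers $i$ for which
$$f\Bigl(\frac ts+\frac is\Bigr)
=\frac{(t+i)(t+i+s)(t+i+2s)(t+i+3s)}{s^4}$$
is a square in $F=\bQ(t/s)$. As $t/s$ has degree at most $d$, this
contradicts Proposition~\ref{count}. Hence $S(d)\le Nw^2$. \qed

\begin{rem}
If $d$ is odd, no colouring is needed. An element of $F$ that is a square in
$K$ is then a square in $F$, so Proposition~\ref{count} applies directly to
the numbers $f(t+i)$ and gives $S(d)\le d\,2^{d+2}+4$.

For general $d$ one may use the theorem of Green and Tao \cite{GT} that a
subset of $\{1,\dots,n\}$ without four-term progressions has
$O(n(\log n)^{-c})$ elements, for an absolute constant $c>0$. Applied to the
largest colour class it bounds $W(d+1)$, and gives $S(d)\le\exp(d^{O(1)})$
for $d\ge2$. These bounds remain far from the order $\log d$ suggested in
\cite{X}.
\end{rem}

\section{Proof of the main result: quadratic fields}

Xarles's example $49,169,289,409,529$ consists of five squares in
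$\bQ(\sqrt{409})$, so $S(2)\ge6$. For the opposite inequality we keep his
plan, which is to show first that $t$ is rational by comparing two
overlapping progressions of four terms. His computations with the group law
are replaced by the following lemma. In it we divide by the minimal
polynomial, a method of Mordell that is also used in \cite{GJT,GJ}, and then
take norms. His analysis of cases for rational $t$ is replaced by a single
identity.

\begin{lem}\label{trace}
Let $K$ be a quadratic field, and let $a_0,\dots,a_3$ be a non-constant
arithmetic progression of squares in $K$. If $t\notin\bQ$, then
$\Tr_{K/\bQ}(t)=-3$.
\end{lem}

\begin{proof}
Let $q$ be the minimal polynomial of $t$, and let $\Nm$ be the norm from $K$
to $\bQ$. Since $K=\bQ+\bQ t$, a square root of $f(t)$ can be written as
$g(t)$ with $g=x^2+bx+c\in\bQ[x]$. Then
$$g^2-f=q\,\ell,$$
where $\ell\in\bQ[x]$ is non-zero and has degree at most $1$. For
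$i=0,1,2,3$ we have $f(-i)=0$ and $q(-i)=\Nm(t+i)=\Nm(a_i)/\Nm(r)\ne0$.
Therefore the numbers
$$\Nm(r)\,\ell(-i)=\frac{\Nm(r)^2\,g(-i)^2}{\Nm(a_i)},\qquad i=0,1,2,3,$$
are rational squares in arithmetic progression. By Corollary~\ref{fermat},
$\ell$ is constant. So $g^2-f$ has no term in $x^3$, which means that $b=3$.
With $h=x^2+3x$ we now have
$$q\,\ell=(h+c)^2-h(h+2)=(2c-2)h+c^2.$$
Hence $q-h$ is constant, and the roots of $q$ have sum $-3$.
\end{proof}

\begin{thm}
In a quadratic field $K$, every arithmetic progression of six squares is
constant.
\end{thm}

\begin{proof}
Suppose that $a_0,\dots,a_5$ are squares in $K$ and $r\ne0$. If $t$ were
irrational, Lemma~\ref{trace} applied to $a_0,\dots,a_3$ and to
$a_1,\dots,a_4$ would give $\Tr_{K/\bQ}(t)=-3=\Tr_{K/\bQ}(t+1)$, which is
absurd. So $t\in\bQ$.

Write $K=\bQ(\sqrt D)$. The rational numbers $f(t)$ and $f(t+2)$ are squares
in $K$. Either one of them is a rational square, or both lie in $D\bQ^{*2}$,
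and then
$$f_4(t)=\frac{f(t)\,f(t+2)}{(t+2)^2(t+3)^2}$$
is a rational square. In all cases Lemma~\ref{eight} gives
$$t\in\{0,-1,-2,-3,-4,-5\}\cup\{-\tfrac32,-\tfrac52,-\tfrac72\}.$$
Reversing the progression replaces $t$ by $-5-t$, so we may assume
$t\ge-\frac52$. Then the numbers $t,\dots,t+5$ include either $1,2,3$ or
$\frac12,\frac32,\frac52$. Taking quotients, we find that $K$ contains
$\bQ(\sqrt2,\sqrt3)$ or $\bQ(\sqrt3,\sqrt5)$. Both fields have degree $4$, a
contradiction.
\end{proof}

Thus $S(2)=6$, and the main result is proved.

\section{Higher powers}

In a separate theorem, Xarles extends the existence of a bound to $k$-th
powers for every $k\ge2$. For even $k$ this follows from the main result,
with the same effective bound. For odd $k$ we do not reprove it here. The
only Diophantine input in Sections 2 and 3 is the finiteness of $E(\bQ)$. To
argue in the same way for $k$-th powers, one would want a non-constant map
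over $\bQ$ from the curve parametrizing such progressions, of some length, to
an abelian variety of rank zero. We do not know whether such a map exists for
every odd $k$.

\end{document}
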